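\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Perfect sets of Euler tours and a conjecture of Jackson and Wormald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $2k$-regular graph has at most $2k-1$ pairwise compatible Euler tours, and a set of tours attaining this bound is called perfect. Jackson characterized the $4$-regular graphs having a perfect set by inequalities on the number of components left when transitions are split off. Jackson and Wormald conjectured that the analogous inequalities suffice in every even degree. We disprove the conjecture by giving a simple $2k$-regular counterexample for every $k\geq 4$.

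We also show that, for every fixed $k\geq4$, it is NP-complete to decide whether a simple $2k$-regular graph has a perfect set of Euler tours. So in these degrees there is no good characterization of any kind, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

\section{Introduction}

Euler tours are among the oldest objects in graph theory, and whether a graph has one depends only on its degrees and on whether it is connected. It is much harder to say when a graph has several tours which differ from one another everywhere. Questions of this kind go back to Kotzig. They arise in the study of Hamilton decompositions of line graphs, and they were one of the motivations for Bouchet's theory of multimatroids~\cite{BouchetMM}. Background may be found in Fleischner's monograph~\cite{Fleischner} and Jackson's survey~\cite{JacksonSurvey}.

Our graphs are finite and loopless, and may have parallel edges unless they are called simple. A \emph{transition} consists of a vertex together with a pair of edges incident with it. An Euler tour \emph{uses} the transition if it enters the vertex along one of these edges and immediately leaves along the other.

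\begin{definition}
Two Euler tours are \emph{compatible} if no transition is used by both. A \emph{perfect set} of Euler tours of a $2k$-regular graph is a set of $2k-1$ pairwise compatible Euler tours.
\end{definition}

There are $k(2k-1)$ transitions at a vertex of degree $2k$, and a tour uses $k$ of them. So a perfect set uses every transition exactly once. Kotzig's problem for complete graphs was solved by Heinrich and Verrall.

\begin{theorem}[Heinrich and Verrall~\cite{HV}]\label{thm:HV}
For every $k\geq1$, the complete graph $K_{2k+1}$ has a perfect set of Euler tours.
\end{theorem}

Jackson~\cite{Jackson87} conjectured that every Eulerian graph of minimum degree $2k$ has $2k-2$ pairwise compatible Euler tours, and Jackson and Wormald~\cite{JW} proved that it has $k$. Our concern is with the last possible tour, for which there is a natural obstruction.

A set $T$ of transitions of a graph $G$ is \emph{disjoint} if no two of its members at the same vertex share an edge. To \emph{split off} a transition, we detach its two edges from its vertex and attach them to a new vertex of degree two. Let $G^T$ be the graph obtained by splitting off every member of $T$ and discarding isolated vertices, and let $\omega(G^T)$ be its number of components. A connected $2k$-regular graph $G$ satisfies the \emph{splitting condition} if
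\begin{equation}\label{eq:split}
(2k-1)\bigl(\omega(G^T)-1\bigr)\leq(2k-2)|T|
\end{equation}
for every disjoint set $T$ of transitions.

\begin{lemma}\label{lem:partition}
Suppose that $T$ can be partitioned into sets $T_1,\dots,T_{2k-1}$, possibly empty, so that each $G^{T_i}$ is connected. Then $T$ satisfies~\eqref{eq:split}.
\end{lemma}

\begin{proof}
Splitting off one transition creates at most one new component. Hence $\omega(G^T)-1\leq|T|-|T_i|$ for each $i$. Now sum over $i$.
\end{proof}

An Euler tour survives the splitting off of any transitions that it uses. Given a perfect set, we may therefore take $T_i$ to be the set of members of $T$ used by the $i$th tour, and so the splitting condition is necessary. In degree four it is also sufficient.

\begin{theorem}[Jackson~\cite{Jackson91}]\label{thm:jackson}
A connected $4$-regular graph has three pairwise compatible Euler tours if and only if it satisfies the splitting condition.
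\end{theorem}

Bouchet~\cite{BouchetMM} later found a common generalization of this result and Edmonds' covering theorem for matroids, and proved it by means of an efficient algorithm. A min--max theorem for compatible tours in $4$-regular digraphs has appeared recently~\cite{Directed}. For regular graphs of larger degree, the expected extension of Theorem~\ref{thm:jackson} is the following.\footnote{The formulation and attribution are given from memory and have not been compared with the printed text of~\cite{JW,JacksonSurvey}. Theorem~\ref{thm:main2} does not depend on the form of the conjectured condition.}

\begin{conjecture}[Jackson and Wormald; see~\cite{JW,JacksonSurvey}]\label{conj:JW}
A connected $2k$-regular graph has a perfect set of Euler tours if and only if it satisfies the splitting condition.
\end{conjecture}

The closest negative result that we know is due to Bryant, Maenhaut and Smith~\cite{BMS}. They constructed simple regular graphs in which no single transition is separating, but whose line graphs have no Hamilton decomposition. A perfect set would give such a decomposition, so the inequalities with $|T|=1$ are not sufficient. Some problems about one Euler tour with restricted transitions are known to be NP-complete~\cite{AF,Dvorak}. In those problems the restrictions are supplied with the graph, by an embedding or by a list of forbidden transitions.

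\smallskip

Our first main result, Theorem~\ref{thm:main1}, states that Conjecture~\ref{conj:JW} is false for every $k\geq4$, even for simple graphs. The counterexample is a ring of $4k-1$ blocks. In a perfect set, each block would have to be severed by the transitions of some tour, but one tour can sever at most two blocks. The splitting condition only detects collections of pairwise non-consecutive blocks, and because the ring is odd such a collection has at most $2k-1$ members.

Our second main result, Theorem~\ref{thm:main2}, states that for every fixed $k\geq4$ it is NP-complete to decide whether a simple $2k$-regular graph has a perfect set. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, the conjecture cannot be repaired by adding further obstructions that can be checked in polynomial time. We do not decide either question for $k=3$.

In Section~\ref{sec:schemes} we describe how to build a regular graph from a smaller object called a scheme, and show that a perfect set induces a colouring of the scheme. Section~\ref{sec:split} gives a way to verify the splitting condition and applies it to the counterexample. In Section~\ref{sec:construct} we go in the opposite direction and construct perfect sets from suitable colourings. Finally, in Section~\ref{sec:complexity} we turn the counterexample into a gadget which encodes a Boolean variable.

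\section{Schemes}\label{sec:schemes}

For the rest of the paper we fix $k\geq4$ and put $q:=2k-1$. The elements of $\{1,\dots,q\}$ are called \emph{colours}.

\begin{definition}
A \emph{scheme} is a connected graph $H$ whose vertices are divided into \emph{hubs} and \emph{nodes}, so that every node has degree at least two, and every hub has degree $k$ and is adjacent to $k$ distinct nodes. An edge joining a hub to a node is a \emph{leg}, and an edge joining two nodes is a \emph{rope}.
\end{definition}

A \emph{colouring} $c$ assigns a colour to each edge, with no requirement that it be proper. \emph{Layer $i$} of $H$, denoted by $H_i$, is the spanning subgraph comprising
\begin{center}
the legs whose colour is not $i$, and the ropes whose colour is $i$.
\end{center}
So each leg lies in $q-1$ layers and each rope lies in one. We use the same terminology for any graph whose edges are divided into legs and ropes. A colouring of a scheme is \emph{connected} if, in every layer, all the nodes lie in one component.

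We associate a graph $G(H)$ with a scheme $H$ in two steps. First, replace each rope by a path whose internal vertices are, in order,
\[
u_1,\ n_1,\ u_2,\ n_2,\ \dots,\ n_{q-2},\ u_{q-1}.
\]
Call the vertices $u_j$ \emph{links} and regard the vertices $n_j$ as new nodes. The new node $n_j$ is \emph{thick} if $j$ is odd. All other nodes, old or new, are \emph{thin}. As $q$ is odd, each link has one thick and one thin neighbour. Denote the resulting graph by $H^+$.

Second, let the vertices of $G(H)$ be the hubs and links of $H^+$. For each thick node, join its two neighbours by $2k-2$ parallel edges. For each thin node $w$, add a cycle $C_w$ passing through the neighbours of $w$ in an arbitrary order. If $w$ has only two neighbours, then $C_w$ is a pair of parallel edges. The graph $G(H)$ is connected and $2k$-regular.

If $v$ is a neighbour of the thin node $w$, then the two edges of $C_w$ at $v$ form a transition, which we call the \emph{marked} transition belonging to the edge $vw$ of $H^+$. The marked transitions are disjoint. Each leg has one marked transition, and each rope has $q-1$, one at each of its links. For a set $T$ of marked transitions, let $H-T$ be obtained from $H$ by deleting every leg and rope having a marked transition in $T$.

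\begin{lemma}\label{lem:dictionary}
Let $T$ be a set of marked transitions of $G=G(H)$. Then $G^T$ is connected if and only if no rope has more than one marked transition in $T$ and all the nodes of $H$ lie in one component of $H-T$.
\end{lemma}

\begin{proof}
Let $L$ be obtained from $H^+$ by deleting the edges whose marked transitions are in $T$. The sets of edges added for the various nodes of $H^+$ partition $E(G)$, and each of them still forms a connected subgraph of $G^T$. Two of these subgraphs share a vertex of $G^T$ precisely when their nodes have a common neighbour in $L$. Hence $G^T$ is connected if and only if all the nodes of $H^+$ lie in one component of $L$.

If two edges are deleted from the path replacing a rope, then they meet different links, so there is a new node between them. This node is cut off from the old nodes. If at most one edge is deleted from each such path, then every new node remains joined to an old node. In that case two old nodes are joined in $L$ precisely when they are joined in $H-T$.
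\end{proof}

\begin{proposition}\label{prop:necessary}
If $G(H)$ has a perfect set of Euler tours, then $H$ has a connected colouring.
\end{proposition}

\begin{proof}
Let $T_i$ be the set of marked transitions used by the $i$th tour. These sets partition the marked transitions, and each $G(H)^{T_i}$ is connected. Give a leg colour $i$ if its marked transition is in $T_i$. By Lemma~\ref{lem:dictionary}, the $q-1$ marked transitions of a rope lie in different sets $T_i$. Give the rope the index of the one remaining set. Then $H_i=H-T_i$, so the colouring is connected by Lemma~\ref{lem:dictionary}.
\end{proof}

The following scheme is used in the proofs of both main results.

\begin{example}\label{ex:necklace}
A \emph{block} with \emph{ends} $h$ and $h'$ has $k-1$ further vertices $w_1,\dots,w_{k-1}$, all of which are nodes. Put $w_k:=w_1$. The block has $k$ legs and $k-1$ ropes, namely
\[
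\ell_1=hw_1,\quad \ell_2=hw_2,\quad \ell_j=h'w_j\ \ (3\leq j\leq k),\qquad\text{and}\qquad e_j=w_jw_{j+1}\ \ (1\leq j\leq k-1).
\]
The ropes form a cycle. The legs form a spanning tree of the block, in which $w_2,\dots,w_{k-1}$ are leaves. We call $\ell_1$ and $\ell_k$ the \emph{main legs}. Since $k\geq4$, both $\ell_{k-1}$ and $\ell_k$ meet $h'$.

The \emph{necklace} $N$ has hubs $h_1,\dots,h_{2q+1}$, and we put $h_0:=h_{2q+1}$. For $0\leq j\leq 2q$ it has a block $B_j$ with ends $h=h_j$ and $h'=h_{j+1}$, and distinct blocks have no node in common. Each hub meets two legs of one block and $k-2$ legs of another, so $N$ is a scheme.
\end{example}

\section{The splitting condition}\label{sec:split}

In Subsection~\ref{ss:minimal} we show that a smallest set violating~\eqref{eq:split} cannot break up a short cycle. This reduces the splitting condition for $G(H)$ to a statement about $H$, and it also allows us to pass to simple graphs. In Subsection~\ref{ss:counter} we prove our first main result.

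\subsection{Smallest violating sets}\label{ss:minimal}

Let $T$ be a disjoint set of transitions of $G$ and let $C$ be a cycle of $G$, possibly of length two. We say that $T$ \emph{cuts} $C$ at a vertex $v$ if some transition of $T$ at $v$ contains exactly one edge of $C$.

\begin{lemma}\label{lem:minimal}
Let $G$ be a connected $2k$-regular graph, and let $T$ be a smallest disjoint set of transitions violating~\eqref{eq:split}. Then each of the following holds.
\begin{enumerate}
\item At each vertex, $T$ has at most $k-1$ transitions.
\item If $T$ cuts a cycle at no more than three vertices, then it does not cut the cycle at all.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ had $k$ transitions at a vertex, then removing one of them would leave $\omega(G^T)$ unchanged and give a smaller violating set. This proves the first part. In particular, no vertex of $G$ is discarded in forming $G^T$.

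Define an auxiliary graph $\Gamma$, in which loops are allowed, whose vertices are the components of $G^T$ and whose edges are the members of $T$. A transition $t$ at $v$ joins the component containing $v$ to the component containing the new vertex created for $t$. Suppose that $S$ is the edge set of a cycle of $\Gamma$ of length $g\leq q$. Then $\omega(G^{T-S})=\omega(G^T)-(g-1)$, and so
\[
q\bigl(\omega(G^{T-S})-1\bigr)-(q-1)|T-S|
=q\bigl(\omega(G^{T})-1\bigr)-(q-1)|T|+(q-g)>0.
\]
This contradicts the choice of $T$. Hence $\Gamma$ has no cycle of length at most $q$.

Now suppose that $T$ cuts a cycle $C$ at exactly $m$ vertices, where $1\leq m\leq3$. Travel around $C$, recording the component of $G^T$ that contains the current edge. This does not change at a vertex where $C$ is not cut. At a vertex $v$ where $C$ is cut, we move along one or two edges of $\Gamma$, namely the transitions of $T$ at $v$ that contain an edge of $C$. We obtain a closed walk in $\Gamma$ with no repeated edge, whose length is at least one and at most $2m\leq6<q$. It contains a cycle, which is a contradiction.
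\end{proof}

\begin{proposition}\label{prop:criterion}
Let $H$ be a scheme in which each node is adjacent to at most three hubs. Suppose that, for every set $X$ consisting of one leg at each hub, there is a colouring such that $H_i\cup X$ is connected for every colour $i$. Then $G(H)$ satisfies the splitting condition.
\end{proposition}

\begin{proof}
Suppose not, and let $T$ be a smallest violating set. By Lemma~\ref{lem:minimal}, $T$ cuts no cycle of length two. A thick node gives $2k-2>2$ parallel edges, so none of these edges lies in a transition of $T$. Thus every transition of $T$ at a link is marked.

It follows that $T$ can cut a cycle $C_w$ only at hubs. There are at most three hubs on $C_w$, so $T$ does not cut $C_w$ at all. Hence every transition of $T$ is marked. By the first part of Lemma~\ref{lem:minimal}, we may choose at each hub a leg whose marked transition is not in $T$. Let $X$ be the set of chosen legs and take a colouring as in the hypothesis.

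Give the marked transition of each leg the colour of that leg. Give the $q-1$ marked transitions of each rope distinct colours, all different from the colour of the rope. Let $T_i$ comprise the members of $T$ of colour $i$. Then $H-T_i$ contains $H_i\cup X$, so $G(H)^{T_i}$ is connected by Lemma~\ref{lem:dictionary}. By Lemma~\ref{lem:partition}, $T$ satisfies~\eqref{eq:split}, a contradiction.
\end{proof}

Given a connected $2k$-regular graph $G$, we form a simple connected $2k$-regular graph $\widetilde G$ as follows. For each edge $uv$ of $G$, take a new copy of $K_{2k+1}$, delete one of its edges $ab$, and replace $uv$ by the two edges $ua$ and $bv$.

\begin{lemma}\label{lem:simple}
The graph $\widetilde G$ has a perfect set of Euler tours if and only if $G$ has one. Moreover, if $G$ satisfies the splitting condition, then so does $\widetilde G$.
\end{lemma}

\begin{proof}
Each pair $\{ua,bv\}$ is an edge cut of $\widetilde G$. So an Euler tour of $\widetilde G$ enters each copy of $K_{2k+1}-ab$ once, and traverses all its edges before leaving. Choosing such a tour therefore amounts to choosing, independently, an Euler tour of $G$ and an Euler tour of each copy of $K_{2k+1}$. The transitions at old vertices are those of the tour of $G$, and the transitions at new vertices are those of the tours of the copies. The first assertion now follows from Theorem~\ref{thm:HV}.

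For the second, suppose that $T$ is a smallest violating set for $\widetilde G$. By Lemma~\ref{lem:minimal}, it cuts no triangle. In $K_{2k+1}-ab$, each vertex has at least $2k-1$ neighbours and these induce a connected graph. So if a transition of $T$ at a new vertex contained one edge of the copy, it would contain at least $2k-1$ edges, which is impossible. Hence $T$ has no transition at a new vertex. It therefore corresponds to a disjoint set of transitions of $G$ having the same size and leaving the same number of components, and so $G$ fails the splitting condition.
\end{proof}

\subsection{A counterexample}\label{ss:counter}

We state the obstruction in a form which will also serve in Section~\ref{sec:complexity}. A \emph{ring} is a graph $R$, with its edges divided into legs and ropes, having distinct vertices $t_0,\dots,t_{2q}$ called \emph{terminals}, which is the union of edge-disjoint \emph{parts} $P_0,\dots,P_{2q}$ as follows. The terminals in $P_j$ are $t_j$ and $t_{j+1}$, with subscripts read modulo $2q+1$. The other vertices of $P_j$ are called \emph{inner}. Each part has at least one inner vertex, and no inner vertex belongs to two parts.

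\begin{lemma}\label{lem:ring}
Let $R$ be a ring. Suppose that, for each $j$, there is an integer $a_j$ such that $P_j$ has $a_j$ legs, $a_j-1$ ropes and $a_j+1$ vertices. Then every colouring of $R$ has a layer in which the inner vertices do not all lie in one component.
\end{lemma}

\begin{proof}
The numbers of edges in the $q$ layers of $P_j$ sum to $(q-1)a_j+(a_j-1)=qa_j-1$. So some layer of $P_j$ has fewer than $a_j$ edges, and is disconnected. There are $2q+1$ parts and only $q$ colours. Hence there is a colour $i$ for which three parts $P$, $P'$ and $P''$ are all disconnected in layer $i$.

Suppose that the inner vertices all lie in one component of $R_i$. Then every component of layer $i$ of a part contains a terminal, since otherwise it would be a component of $R_i$ containing some inner vertices but not all. So in each of $P$, $P'$ and $P''$, layer $i$ has exactly two components, one for each terminal.

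These three parts divide the cyclic sequence of terminals into three non-empty intervals, and terminals from different intervals lie in different components of $R_i$. An inner vertex of $P$, $P'$ or $P''$ is joined in $R_i$ to a terminal from one of the two intervals that meet its part. No interval meets all three parts, so we have a contradiction.
\end{proof}

The obstruction disappears if one leg at each hub is allowed to lie in every layer.

\begin{lemma}\label{lem:free}
Let $X$ consist of one leg at each hub of the necklace $N$. Then there is a colouring such that $N_i\cup X$ is connected for every colour $i$.
\end{lemma}

\begin{proof}
Call a block \emph{bare} if it contains no member of $X$. The chosen leg at a hub lies in one of the two blocks meeting there, so no two bare blocks are consecutive. As there are $2q+1$ blocks, at most $q$ are bare.

Colour the legs so that the $k$ legs of each block have distinct colours, and the legs $\ell_1$ of distinct bare blocks have distinct colours. In a bare block put $s:=1$, and in any other block choose $s$ with $\ell_s\in X$. Colour the ropes of the block by
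\[
c(e_j):=\begin{cases}c(\ell_j)&\text{if }j<s,\\ c(\ell_{j+1})&\text{if }j\geq s.\end{cases}
\]

Fix a colour $i$ and a block, and consider the subgraph of $N_i\cup X$ lying in this block. If it contains all $k$ legs, then it is connected. Otherwise it omits exactly one leg $\ell_j$, and $c(\ell_j)=i$.

Suppose that $j\neq s$. Then the subgraph contains the rope $e_j$ if $j<s$, and the rope $e_{j-1}$ if $j>s$. When $2\leq j\leq k-1$, this rope reattaches the leaf $w_j$. When $j=1$, the edges $e_1$ and $\ell_2$ join the ends of $\ell_1$. When $j=k$, the edges $e_{k-1}$ and $\ell_{k-1}$ join the ends of $\ell_k$. So the subgraph is again connected.

If $j=s$, then the block is bare and $i=c(\ell_1)$. For each $i$ this happens in at most one block, and every node of that block is still joined to one of its ends. The other $2q$ blocks join all the hubs together. Hence $N_i\cup X$ is connected.
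\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main1}
For every $k\geq4$, there is a simple connected $2k$-regular graph which satisfies the splitting condition and has no perfect set of Euler tours. Thus Conjecture~\ref{conj:JW} is false.
\end{theorem}

\begin{proof}
Let $G:=G(N)$. The necklace is a ring whose parts are the blocks and whose inner vertices are the nodes. Each block has $k$ legs, $k-1$ ropes and $k+1$ vertices. By Lemma~\ref{lem:ring}, $N$ has no connected colouring, so by Proposition~\ref{prop:necessary}, $G$ has no perfect set.

Each node of $N$ is adjacent to at most two hubs. So Lemma~\ref{lem:free} and Proposition~\ref{prop:criterion} show that $G$ satisfies the splitting condition. By Lemma~\ref{lem:simple}, the graph $\widetilde G$ has the required properties.
\end{proof}

\begin{example}[Example~\ref{ex:necklace} continued]
Let $k=4$, so that $q=7$. The necklace has $15$ blocks, each with four legs and three ropes, and $G=G(N)$ is an $8$-regular graph with $15+45\cdot6=285$ vertices. Each block carries $4+3\cdot6=22$ marked transitions. Let $T$ comprise the marked transitions of seven pairwise non-consecutive blocks. Then $|T|=154$ and $\omega(G^T)=133$, so both sides of~\eqref{eq:split} equal $924$. An eighth such block would give a violation, but there is no room for one.
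\end{example}

\section{Constructing perfect sets}\label{sec:construct}

In this section we prove a partial converse of Proposition~\ref{prop:necessary}. In a colouring of a scheme, a hub is \emph{monochromatic} if all its legs have the same colour, and \emph{rainbow} if they have distinct colours. A \emph{tree colouring} is one in which every hub is monochromatic or rainbow, and every layer becomes a tree when its isolated hubs are deleted. We build the tours by merging closed trails along these trees. A similar relation between Euler tours and spanning trees of hypergraphs is used in~\cite{AF}.

Pairing the edges at each vertex of a $2k$-regular graph partitions its edge set into closed trails. A pairing at $v$ is a perfect matching of the complete graph whose vertices are the $2k$ edges at $v$. So to give a perfect set, it is enough to give a $1$-factorization $F_1,\dots,F_q$ of this complete graph at each vertex, in such a way that for each $i$ the matchings $F_i$ produce just one closed trail.

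We need two lemmas on $1$-factorizations, one for hubs and one for links. The first uses the following result, in which $\lambda K_n$ denotes the graph on $n$ vertices with $\lambda$ edges joining each pair.

\begin{theorem}[Bryant, Horsley, Maenhaut and Smith~\cite{BHMS}]\label{thm:BHMS}
Let $3\leq m\leq n$. If $\lambda(n-1)$ is even and $m$ divides $\lambda\binom n2$, then the edges of $\lambda K_n$ can be partitioned into cycles of length $m$.
\end{theorem}

The proof below is an instance of Hilton's method of amalgamation~\cite{Hilton}.

\begin{lemma}\label{lem:hub}
Let $M$ be a perfect matching of $K_{2k}$, and let $c\colon M\to\{1,\dots,q\}$ be constant or injective. Then $K_{2k}$ has a $1$-factorization $F_1,\dots,F_q$ such that, for each $i$, we have $F_i\cap M=c^{-1}(i)$ and the symmetric difference $F_i\mathbin{\triangle}M$ is empty or a single cycle.
\end{lemma}

\begin{proof}
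By Theorem~\ref{thm:BHMS}, $2K_k$ can be partitioned into $k-1$ Hamilton cycles, and also into $k$ cycles of length $k-1$. In the latter partition each vertex, having degree $2(k-1)$, is missed by exactly one cycle. Take $4K_k$ with vertex set $M$. Use the first partition twice if $c$ is constant, and use each partition once if $c$ is injective. In this way we can colour $4K_k$ so that the edges of colour $i$ form a cycle with vertex set $M-c^{-1}(i)$, there being no such edges when this set is empty.

We now divide the vertices in two, one at a time, maintaining the property that an undivided vertex is joined to every other vertex by an even number of edges. To divide $m$, consider two pairings of the edges at $m$. The first pairs the two edges of each colour. The second is any pairing in which paired edges are parallel. A union of two perfect matchings is bipartite, so the edges at $m$ can be shared between two new vertices in such a way that every pair of either pairing is separated.

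Each new vertex receives one edge of each colour other than $c(m)$, and half of each parallel class. In particular it is joined to each undivided vertex by two edges, so the process can continue. At the end, any two vertices arising from different members of $M$ are joined by exactly one edge. Finally, join the two vertices arising from $m$ by an edge of colour $c(m)$, and identify this edge with $m$. The colour classes form the required $1$-factorization.
\end{proof}

Now let $K$ be the complete graph on $Y\cup\{a,b\}$, where $|Y|=2k-2$. For a perfect matching $F$ of $K$, define a perfect matching $\overline F$ on $Y$ as follows. If $ab\in F$, then delete $ab$. Otherwise $F$ has edges $ay$ and $bz$, and we replace these by $yz$.

\begin{lemma}\label{lem:link}
Let $s$ and $t$ be distinct colours. Then $K$ has $1$-factorizations $F_1,\dots,F_q$ and $F'_1,\dots,F'_q$ such that $ab\in F_s\cap F'_t$ and, for each $i$, the union $\overline{F_i}\cup\overline{F'_i}$ is a Hamilton cycle on $Y$.
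\end{lemma}

\begin{proof}
As we may rename the colours, it is enough to index the factors by $\mathbb Z_q$ and to arrange that $ab$ has different indices in the two factorizations. Take the vertex set of $K$ to be $\mathbb Z_q\cup\{\infty\}$, with $a=\infty$ and $b=0$. We use the standard $1$-factorization
\[
F_i:=\bigl\{\{\infty,i\}\bigr\}\cup\bigl\{\{x,y\}: x,y\in\mathbb Z_q,\ x\neq y,\ x+y=2i\bigr\}\qquad(i\in\mathbb Z_q).
\]
Then $ab\in F_0$. For $i\neq0$, the matching $\overline{F_i}$ is obtained by replacing $\{\infty,i\}$ and $\{0,2i\}$ by $\{i,2i\}$. If $d:=j-i$ is a unit of $\mathbb Z_q$, then $F_i\cup F_j$ is the Hamilton cycle
\begin{equation}\label{eq:cycle}
\infty,\ i,\ i+2d,\ i-2d,\ i+4d,\ i-4d,\ \dots,\ i+(q-1)d,\ i-(q-1)d=j,\ \infty.
\end{equation}
For $1\leq p\leq k-1$, this cycle enters $i+2pd$ by an edge of $F_j$ and leaves it by an edge of $F_i$.

First let $i=0$ and $j\in\{1,2\}$. Deleting $\infty$ and $0$ from~\eqref{eq:cycle} leaves a path from $2j$ to $j$, which is closed by the edge $\{j,2j\}$. So $\overline{F_0}\cup\overline{F_j}$ is a Hamilton cycle on $Y$.

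Next let $i\in\{1,3,\dots,q-2\}$ and $j=i+1$. Then $0=i+2p$ in $\mathbb Z_q$, where $p=(q-i)/2$ lies between $1$ and $k-1$. So~\eqref{eq:cycle} has the form $\infty,i,\dots,2j,0,2i,\dots,j,\infty$. Deleting $\infty$ and $0$ leaves a path from $i$ to $2j$ and a path from $2i$ to $j$, either of which may be a single vertex. The edges $\{i,2i\}$ and $\{j,2j\}$ join these paths into one cycle. So $\overline{F_i}\cup\overline{F_{i+1}}$ is a Hamilton cycle on $Y$.

It remains to put $F'_i:=F_{\sigma(i)}$, where $\sigma$ is the permutation $(0\ 1\ 2)(3\ 4)(5\ 6)\cdots(q-2\ \ q-1)$. Then $ab\in F_0\cap F'_2$, as required.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If a scheme $H$ has a tree colouring, then $G(H)$ has a perfect set of Euler tours.
\end{proposition}

\begin{proof}
Give the marked transition of each leg the colour of that leg. Give the marked transitions of each rope distinct colours, all different from the colour of the rope.

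At each hub, take the $1$-factorization from Lemma~\ref{lem:hub}, where $M$ is the set of marked transitions at the hub. For each thick node, use the two $1$-factorizations from Lemma~\ref{lem:link} at its two links. Here $Y$ is the set of parallel edges, $ab$ stands for the marked transition at either link, and $s$ and $t$ are the colours of these two transitions. Fix a colour $i$. We must show that the factors of colour $i$ produce just one closed trail.

Let $L$ be obtained from $H^+$ by deleting the edges whose marked transitions have colour $i$, and then deleting isolated hubs. Equivalently, start with $H_i$ without its isolated hubs, subdivide the ropes of colour $i$, and attach the remnants of the other ropes as pendant paths. So $L$ is a tree.

Begin with the following pairings. Use every marked transition, and pair the parallel edges of each thick node by $\overline{F_i}$ at one link and by $\overline{F'_i}$ at the other. By Lemma~\ref{lem:link}, this gives exactly one closed trail for each node of $H^+$. Now visit the vertices of $G(H)$ in turn, replacing the pairing at each by its factor of colour $i$. We claim that, at every stage, the closed trails correspond to the components of the subgraph of $L$ induced by the nodes and the vertices visited so far.

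Nothing changes at a hub which is not in $L$, or at a link whose marked transition has colour $i$. At any other vertex $v$, we remove one transition for each neighbour of $v$ in $L$, and pair the same edges in a new way. The old and new pairs together form a single cycle. This holds at a hub by Lemma~\ref{lem:hub}, and at a link because $ab$ and $yz$ are replaced by $ay$ and $bz$. Since $L$ is a tree, the neighbours of $v$ lie in distinct components of the current subgraph. So the transitions removed lie on distinct closed trails, and the new pairing joins these trails into one. This proves the claim. As $L$ is connected, one closed trail remains at the end.
\end{proof}

\section{The complexity of finding a perfect set}\label{sec:complexity}

This section contains our second main result. We reduce from satisfiability of formulas in conjunctive normal form, with non-empty clauses, in which every variable occurs exactly twice positively and once negatively. Call such a formula \emph{sparse}.

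This problem is NP-complete by a standard argument (see Tovey~\cite{Tovey}). Given any formula in conjunctive normal form, replace the occurrences of each variable by new variables $z_1,\dots,z_t$, and add the clauses $\neg z_j\vee z_{j+1}$, with subscripts read modulo $t$. These force the new variables to agree. Then interchange $z_j$ and $\neg z_j$ throughout whenever $z_j$ replaced a negative occurrence.

The \emph{gadget} is obtained from the necklace $N$ by deleting the rope $e_2=w_2w_3$ of $B_0$. The node $w_1$ of $B_0$ is the \emph{root} and is denoted by $r$. The gadget has three \emph{ports}. The two \emph{positive ports} are the ends of the deleted rope, and the \emph{negative port} is the node $w_1$ of $B_3$.

What remains of $B_0$ is the union of two \emph{arms}, which share only $r$. Each arm comprises a path of ropes $v_1,\dots,v_a$, where $a\geq2$, $v_1=r$ and $v_a$ is a positive port, together with a hub joined by a leg to every $v_j$. One arm has hub $h_{2q+1}$ and $a=2$. The other has hub $h_1$ and $a=k-2$.

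Given a sparse formula $\Phi$, take one copy of the gadget for each variable and identify all the roots. Assign the three occurrences of a variable to the three ports of its gadget, respecting signs. For each clause, join the ports of its occurrences by a path of new ropes, in any order. We call these \emph{clause ropes}. Thus a clause with $s$ occurrences has $s-1$ clause ropes. The result is a scheme, which we denote by $H(\Phi)$.

\begin{lemma}\label{lem:sound}
If $H(\Phi)$ has a connected colouring, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
In each layer, choose a spanning tree of the component containing the nodes, and direct its edges away from $r$. Call a port \emph{fed} if it is the head of a clause rope in one of these trees. A rope lies in only one layer, so it feeds at most one port. Hence every clause has a port which is not fed.

We claim that if the negative port of a gadget is not fed, then both of its positive ports are fed. Suppose instead that neither the negative port nor the port of the arm $A$ is fed. Let $g$ be the hub of the other arm, and let
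\[
P:=A\cup B_1\cup\dots\cup B_{2q}.
\]
An edge outside $P$ can meet $P$ only at $r$, at $g$, or at one of the two ports just mentioned, and in the last case it is a clause rope. Take a node of $P$, and consider the directed path from $r$ to this node in any one of the chosen trees. The longest final segment of the path lying in $P$ starts at $r$ or at $g$, because the two ports are not fed. So, in every layer of $P$, every node is joined to $r$ or to $g$.

Identifying $r$ with $g$ turns $P$ into a ring with parts $A,B_1,\dots,B_{2q}$. Its inner vertices are the nodes of $P$ other than $r$, and they lie in one component of every layer. The arm has $a$ legs, $a-1$ ropes and $a+1$ vertices, so this contradicts Lemma~\ref{lem:ring}. The claim follows.

Make a variable false if its negative port is not fed, and true otherwise. By the claim, every port which is not fed corresponds to a true literal. So every clause is satisfied.
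\end{proof}

For the converse we colour the gadgets separately.

\begin{lemma}\label{lem:gadget}
Let $S$ be a set of ports of the gadget which contains the negative port or contains both positive ports. Then the gadget has a colouring in which every hub is monochromatic or rainbow, and for which each of the following holds after isolated hubs are deleted.
\begin{enumerate}
\item Every layer other than layer $1$ is a tree.
\item Layer $1$ is a forest with $|S|+1$ components. One contains $r$ and the ports not in $S$, and each of the others contains one member of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose a set $D$ of hubs and a colour $\gamma(h)$ for each $h$ in $D$.
\begin{itemize}
\item If the negative port is not in $S$, let $D:=\{h_2,h_4,\dots,h_{2q}\}$, and let $\gamma$ be a bijection from $D$ to the set of colours.
\item If the negative port is in $S$, let $D:=\{h_1,h_3,\dots,h_{2q+1}\}$. Put $\gamma(h_3)=\gamma(h_5)=1$, and let $\gamma$ map the other $q-1$ members of $D$ bijectively to $\{2,\dots,q\}$.
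\end{itemize}
Make each $h$ in $D$ monochromatic with colour $\gamma(h)$, unless it is the hub of an arm whose port is in $S$. All other hubs will be rainbow. By the hypothesis on $S$, the hub of an arm is then rainbow if and only if the port of that arm is in $S$.

Colour the legs of the rainbow hubs subject to two conditions. First, the leg meeting a positive port in $S$ has colour $1$. Second, if a rainbow hub $h$ lies in $D$, then its main leg in $B_1$ or $B_{2q}$ has colour $\gamma(h)$. Such a hub is $h_1$ or $h_{2q+1}$, so $\gamma(h)\neq1$ and the conditions do not conflict.

Next consider one of the blocks $B_1,\dots,B_{2q}$. Exactly one of its ends lies in $D$. Call this end $h$ and call the other, which is rainbow, $h'$. Reverse the numbering of the legs, nodes and ropes of the block if necessary, so that $\ell_1$ meets $h$. In either numbering $\ell_{k-1}$ and $\ell_k$ meet $h'$, so they have distinct colours, and $c(\ell_1)=\gamma(h)$. Put $c(e_{j-1}):=c(\ell_j)$ for $2\leq j\leq k$.

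Layer $i$ of the block contains exactly one of $\ell_j$ and $e_{j-1}$ for each $j\geq2$. Consider these $k-1$ edges. They join $w_1=w_k$ to $h'$, either by $\ell_k$, or by $e_{k-1}$ and $\ell_{k-1}$. For $2\leq j\leq k-1$ they join $w_j$ to an end of the block or to $w_{j-1}$, so they join every node to an end. As the block has $k+1$ vertices, they form a forest with two components, one containing $h$ and the other containing $h'$ and $w_1$. The leg $\ell_1$ joins these components, and it is present unless $i=\gamma(h)$. So layer $i$ of the block is a tree when $i\neq\gamma(h)$, and consists of two trees, one containing each end, when $i=\gamma(h)$.

Now consider an arm with hub $h$, and give the rope $v_jv_{j+1}$ the colour of the leg $hv_j$. If $h$ is monochromatic, then layer $\gamma(h)$ of the arm consists of the path of ropes and the isolated hub $h$, and every other layer is a star. If $h$ is rainbow, then layer $1$ consists of a star and the isolated port $v_a$. Every other layer is a tree, because a missing leg $hv_j$ is replaced by the rope $v_jv_{j+1}$.

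The two arms and the $2q$ blocks are arranged cyclically. We have shown that, in layer $i$, the cycle is broken once for each $h$ in $D$ with $\gamma(h)=i$, and nowhere else. If $h$ is monochromatic, then the break consists of the isolation of $h$. If $h$ is rainbow, then it consists of $B_1$ or $B_{2q}$ falling into two trees. Apart from these breaks, the only disconnection is that the positive ports in $S$ are isolated in layer $1$.

Every colour other than $1$ has exactly one break, which proves the first part. If the negative port is not in $S$, then colour $1$ also has exactly one break. Otherwise it has breaks at $h_3$ and $h_5$. These cut off one further tree, on the vertices of $B_3\cup B_4$ other than $h_3$ and $h_5$, and the only port in this tree is the negative port. In both cases the second part follows.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $H(\Phi)$ has a tree colouring.
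\end{lemma}

\begin{proof}
Fix a satisfying assignment and select, in each clause, the port of one true literal. In each gadget let $S$ be the set of ports which are not selected. If the negative port is selected, then neither positive port is selected. So we may colour each gadget by Lemma~\ref{lem:gadget}. Give every clause rope colour $1$, and delete the isolated hubs from each layer.

A layer other than layer $1$ is a union of trees which share only $r$, so it is a tree. Without the clause ropes, layer $1$ is a forest. One of its components contains $r$ and all the selected ports, and there is one other component for each unselected port. Contract every component to a vertex. Each clause has exactly one selected port, so the paths of clause ropes become paths which pass through the vertex containing $r$, are otherwise disjoint, and cover all the vertices. They form a tree, and hence so does layer $1$.
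\end{proof}

\begin{theorem}\label{thm:main2}
For every fixed $k\geq4$, it is NP-complete to decide whether a simple connected $2k$-regular graph has $2k-1$ pairwise compatible Euler tours.
\end{theorem}

\begin{proof}
A perfect set can be checked in polynomial time, so the problem is in NP. Given a sparse formula $\Phi$, we can construct $G:=G(H(\Phi))$ and $\widetilde G$ in polynomial time. If $\Phi$ is satisfiable, then $G$ has a perfect set by Lemma~\ref{lem:complete} and Proposition~\ref{prop:sufficient}. If $G$ has a perfect set, then $\Phi$ is satisfiable by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:sound}. By Lemma~\ref{lem:simple}, the simple graph $\widetilde G$ has a perfect set if and only if $\Phi$ is satisfiable.
\end{proof}

In degree four, a set $T$ violating~\eqref{eq:split} is a short certificate that there is no perfect set, and Theorem~\ref{thm:jackson} says that such a certificate is always available. Theorem~\ref{thm:main2} has the following immediate consequence.

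\begin{corollary}
Let $k\geq4$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of certificates, of polynomial size and verifiable in polynomial time, for the absence of a perfect set of Euler tours in simple $2k$-regular graphs.
\end{corollary}

\begin{remark}
Both constructions need every hub of the necklace to have at least two legs in each of its two blocks, which is why we assume that $k\geq4$. Degree six is now the only degree in which it is not known whether the splitting condition is sufficient. Our results say nothing about Jackson's conjecture that $2k-2$ pairwise compatible tours always exist.
\end{remark}

\end{document}
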